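\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\rmi}{\mathrm i}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmd}{\mathrm d}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\fb}{\mathfrak b}

\title{Inverse spectral problems for matrix Sturm--Liouville operators with potentials in the full Sobolev scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
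We characterize the eigenvalues and norming constants of self-adjoint matrix Sturm--Liouville operators on $[0,1]$ with arbitrary separated boundary conditions and potentials in any Sobolev space $W_p^{s-1}\subset W_2^{-1}$, $s\ge0$, $1\le p\le\infty$. Continuous, H\"older and measure potentials are included. For Dirac operators and factorized Sturm--Liouville operators the characterization extends down to summable coefficients. In all cases the smoothness of the potential is read off from two matrix moments of each cluster of eigenvalues.
\end{abstract}

\section{Introduction}

This paper determines which sequences are the spectral data of a matrix Sturm--Liouville operator whose potential has a prescribed smoothness. Our starting point is the theorem of Mykytyuk and Trush~\cite{MT} for potentials in $W_2^{-1}$. We first recall what is known; for the classical theory see the books~\cite{Mar,PT}.

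\subsection{Known results}

For scalar operators the spectral data have been described on the whole Hilbert scale $q\in W_2^{s-1}$, $s\ge0$. Integer $s\ge1$ go back to Marchenko and Ostrovskii~\cite{MO}, the range $0\le s\le1$ was treated by Hryniv and Mykytyuk~\cite{HM}, and all $s>0$ by Savchuk and Shkalikov~\cite{SS}.

For matrix potentials, the characterizations known to us concern two points of this scale. The first is $q\in W_2^{-1}$. Mykytyuk and Trush~\cite{MT} settled the Dirichlet problem by Krein's accelerant method, and Bondarenko~\cite{B21} extended their result to all separated self-adjoint boundary conditions. The second is $q\in L_2$. Chelkak and Korotyaev~\cite{CK} treated the Dirichlet problem when $\int_0^1q$ has simple spectrum. Bondarenko treated Robin conditions~\cite{B19}, and a Dirichlet condition at one end with a general one at the other~\cite{B20}; see also~\cite{B25} for stability.

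Chelkak and Matveenko~\cite{CM} set the goal of describing the spectral data for $q\in L_p$, $1\le p<\infty$, and general separated boundary conditions. They proved uniqueness, and remarked that $q\in W_p^n$ would bring in a deeper hierarchy of series of eigenvalues. A characterization for $L_p$ was announced in~\cite{Mat}, but we know of no published proof.

For matrix Dirac operators the $L_2$ case is due to Mykytyuk and Puyda~\cite{MP}. Puyda~\cite{Pu} covered $L_p$, $1\le p<\infty$. As sharp asymptotics were not available, he required instead that the Fourier transform of the spectral measure differ from the free one on $(-1,1)$ by an $L_p$ function.

We give one criterion that covers all these classes, all other spaces $W_p^s$, and more. It does not require resolving a cluster of eigenvalues into series. We take from~\cite{B21,Pu} the solvability of the inverse problem in the roughest classes. What we prove is the exact correspondence between the smoothness of the potential and the spectral data.

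Several of our tools have precedents. The Riccati factorization and the accelerant are used as in~\cite{MT}. Krein systems and their Christoffel--Darboux formula are classical~\cite{Kr,De}. Expansions of the accelerant in convolution powers appear, for scalar problems, in~\cite{HM,AHM}, and bootstrap and interpolation arguments in~\cite{HM,SS}. Packing a cluster into $r\times r$ matrices has analogues in~\cite{CK,Pu}.

\subsection{Setting of the problem}

Let $M_r$ be the algebra of complex $r\times r$ matrices, $I$ its unit, and $\cI$ the identity operator in a function space. Function spaces are taken over $(0,1)$ unless stated otherwise. A vector or matrix function belongs to a space if its entries do.

Fix orthogonal projectors $P,Q\in M_r$ and put $P^\perp=I-P$, $Q^\perp=I-Q$. For Hermitian $\sigma\in L_2$ and $h=h^*=QhQ\in M_r$, let $T_{\sigma,h}$ be the operator in $L_2((0,1),\mathbb C^r)$ given by
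\[
 T_{\sigma,h}\,y=-(y^{[1]})'-\sigma y',\qquad y^{[1]}:=y'-\sigma y,
\]
on those $y$ for which $y,y^{[1]}\in W_1^1$, the right-hand side is in $L_2$, and
\begin{equation}\label{bc}
 P^\perp y(0)=0,\quad Py^{[1]}(0)=0,\qquad Q^\perp y(1)=0,\quad Qy^{[1]}(1)=hy(1).
\end{equation}
This is the operator $-\rmd^2/\rmd x^2+q$ with $q=\sigma'$. Conditions~\eqref{bc} are the general separated self-adjoint ones, a Robin term at $0$ being absorbed in the additive constant of $\sigma$. The operator has discrete spectrum and is associated with the closed semibounded form
\begin{equation}\label{form}
 \mathfrak s[y]-(hy(1)|y(1)),\qquad \mathfrak s[y]:=\|y'\|^2-2\Re(\sigma y|y'),
\end{equation}
on $\{y\in W_2^1\mid P^\perp y(0)=Q^\perp y(1)=0\}$. We assume that $T_{\sigma,h}>0$. This loses nothing: replacing $(\sigma,h)$ by $(\sigma+txI,h-tQ)$ shifts the spectrum by $t$ and keeps the eigenfunctions $y$ and the values $y^{[1]}(0)$.

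Let $0<\lambda_1<\lambda_2<\dots$ be the square roots of the distinct eigenvalues. The \emph{norming constants} are
\begin{equation}\label{alpha}
 \alpha_j:=\frac12\sum_y c_yc_y^*,\qquad c_y:=y(0)+\frac{y^{[1]}(0)}{\rmi\lambda_j},
\end{equation}
where $y$ runs over an orthonormal basis of $\ker(T_{\sigma,h}-\lambda_j^2\cI)$. The sequence $((\lambda_j,\alpha_j))_{j\in\mathbb N}$ is called the \emph{spectral data}. For $P=Q=0$ these are the data of the Dirichlet operator $T_q$ in~\cite{MT}.

Set $J_0=P-P^\perp$ and $J_1=Q-Q^\perp$. Choose $\theta\in(0,\pi)$ so that $\rme^{2\rmi\theta}$ is not an eigenvalue of $J_1J_0$. Let $\Lambda$ be the Hermitian matrix with spectrum in $(\theta-\pi,\theta)$ such that
\[
 \rme^{2\rmi\Lambda}=J_1J_0 .
\]
Let $n_0$ be the number of eigenvalues of $T_{0,0}$ in $[0,\theta^2]$, counted with multiplicity. In the Dirichlet case we take $\theta=\pi/2$, and then $\Lambda=0$, $n_0=0$.

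We consider two further operators, for which $\theta=\pi/2$ and $\Lambda=0$ throughout. For Hermitian $\tau\in L_1$ let
\[
 S_\tau f=-\Bigl(\frac{\rmd}{\rmd x}-\tau\Bigr)\Bigl(\frac{\rmd}{\rmd x}+\tau\Bigr)f,
\]
defined when $f$ and $f'+\tau f$ are in $W_1^1$, the latter vanishes at $0$ and $1$, and $S_\tau f\in L_2$. Its spectral data $((\lambda_j,\alpha_j))_{j\ge0}$ consist of the square roots of the distinct eigenvalues and the matrices $\alpha_j=\frac12\sum_f f(0)f(0)^*$, summed as in~\eqref{alpha}. For $\tau\in L_2$ this agrees with~\cite{MT}.

For any $r\times r$ matrix function $\kappa\in L_1$ let $\cD_\kappa$ be the self-adjoint Dirac operator
\[
 \cD_\kappa(y_1,y_2)=\bigl(-\rmi(y_1'-\kappa y_2),\ \rmi(y_2'-\kappa^*y_1)\bigr),\qquad y_1(0)=y_2(0),\quad y_1(1)=y_2(1).
\]
Let $u(x,\lambda)$, $v(x,\lambda)$ solve the Krein system
\begin{equation}\label{krein}
 u'=2\rmi\lambda u+\kappa v,\qquad v'=\kappa^*u,\qquad u(0)=v(0)=I,
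\end{equation}
and define $\Xi_\kappa(\lambda):\mathbb C^r\to L_2\oplus L_2$ by $\Xi_\kappa(\lambda)c=2^{-1/2}\rme^{-\rmi\lambda x}(uc,vc)$. The eigenprojectors of $\cD_\kappa$ have the form $\Xi_\kappa(\lambda_j)\alpha_j\Xi_\kappa(\lambda_j)^*$ with $\alpha_j\ge0$, and $\sum_j\alpha_j\delta_{\lambda_j}$ is its \emph{spectral measure}.

\subsection{Main results}

\begin{definition}\label{adm}
A linear space $X$ of functions on $(0,1)$ is \emph{admissible} if there are $p\in[1,\infty]$ and an integer $k\ge0$ such that
\begin{itemize}
\item[(i)] $W_p^{k+1}\subset X\subset W_p^k$, and $X$ is invariant under complex conjugation;
\item[(ii)] every linear operator bounded in both $W_p^k$ and $W_p^{k+1}$ maps $X$ into itself;
\item[(iii)] $X\supset W_1^1$ or $X\subset L_{2p}$.
\end{itemize}
\end{definition}

All spaces $W_p^s$ with $s\ge0$ and $1\le p\le\infty$ are admissible. So are $C^k[0,1]$, $BV$, and the H\"older and Besov spaces of positive non-integer order (see Appendix~\ref{appA}). By $q\in W_p^{s-1}$ we mean $\sigma\in W_p^s$. We write
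\[
 \widehat f(n)=\int_0^1f(x)\rme^{-2\pi\rmi nx}\,\rmd x,\qquad \widehat X=\{(\widehat f(n))_{n\in\mathbb Z}\mid f\in X\}.
\]
Changing finitely many terms of a sequence does not affect its membership in $\widehat X$.

By a \emph{discrete measure} we mean $\nu=\sum_j\alpha_j\delta_{\lambda_j}$, where the $\lambda_j\in\mathbb R$ are distinct and have no finite accumulation point, the $\alpha_j\in M_r$ are Hermitian, and $\alpha_j\ge0$, $\alpha_j\neq0$ if $\lambda_j\ne0$. For $n\in\mathbb Z$ put $\Delta_n=(\pi(n-1)+\theta,\pi n+\theta]$ and
\begin{equation}\label{moments}
 A_n=\sum_{\lambda_j\in\Delta_n}\alpha_j,\qquad
 B_n=\sum_{\lambda_j\in\Delta_n}(\lambda_j-\pi n)\alpha_j,\qquad
 r_n=\sum_{\lambda_j\in\Delta_n}\rank\alpha_j .
\end{equation}
Below $\fb=((\lambda_j,\alpha_j))_{j\in\mathbb N}$ is any sequence with $0<\lambda_1<\lambda_2<\dots\to\infty$ and nonzero $\alpha_j\ge0$. Its moments $A_n$, $B_n$ are those of
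\[
 \nu^{\fb}:=\sum_{j=1}^\infty\bigl(\alpha_j\delta_{\lambda_j}+J_0\alpha_jJ_0\,\delta_{-\lambda_j}\bigr).
\]
For a function space $X$ consider the conditions:
\begin{itemize}
\item[$(C_1^X)$] the sequences $(A_n-I)_{n\in\mathbb Z}$ and $(B_n-\Lambda)_{n\in\mathbb Z}$ belong to $\widehat X$;
\item[$(C_2)$] $\sum_{0<\lambda_j\le\pi N+\theta}\rank\alpha_j=Nr+n_0$ for all large $N$;
\item[$(C_3)$] the system $\{(P\cos\lambda_jx+\rmi P^\perp\sin\lambda_jx)d\mid j\in\mathbb N,\ d\in\Ran\alpha_j\}$ is complete in $L_2$.
\end{itemize}

\begin{theorem}\label{thT}
Let $X$ be admissible and $P,Q$ arbitrary. A sequence $\fb$ is the spectral data of an operator $T_{\sigma,h}$ with $\sigma\in X\cap L_2$ if and only if it satisfies $(C_1^{X\cap L_2})$, $(C_2)$ and $(C_3)$. In that case every operator $T_{\sigma,h}$ with these data has $\sigma\in X$.
\end{theorem}

The intersection with $L_2$ is there because $T_{\sigma,h}$ is defined for $\sigma\in L_2$. For the factorized operator it is not needed.

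\begin{theorem}\label{thS}
Let $X$ be admissible. A sequence $((\lambda_j,\alpha_j))_{j\ge0}$ is the spectral data of an operator $S_\tau$ with Hermitian $\tau\in X$ if and only if $\lambda_0=0$, $\alpha_0>0$, and the remaining terms form a sequence $\fb$ satisfying $(C_1^X)$, $(C_2)$, $(C_3)$ with $P=Q=0$. The function $\tau$ is unique.
\end{theorem}

The first condition can be made more concrete.

\begin{proposition}\label{prE}
\begin{itemize}
\item[(i)] Let $P=Q=0$, let $X$ be admissible, and let $(C_2)$ hold. Then $(C_1^X)$ says that
\[
 \sum_{n=1}^\infty\bigl[(A_n-I)\cos2\pi nx+B_n\sin2\pi nx\bigr]
\]
is the Fourier series of a function in $X$.
\item[(ii)] Let $P,Q$ be arbitrary and $X=W_p^k$, $k\in\mathbb N$, $1\le p\le\infty$. Then $(C_1^X)$ says that, for some $a_m,b_m\in M_r$ and $f,g\in L_p$,
\[
 A_n=I+\sum_{m=1}^k\frac{a_m}{n^m}+\frac{\widehat f(n)}{n^k},\qquad
 B_n=\Lambda+\sum_{m=1}^k\frac{b_m}{n^m}+\frac{\widehat g(n)}{n^k},\qquad n\in\mathbb Z\setminus\{0\}.
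\]
\end{itemize}
\end{proposition}

For $X=L_2$ and $P=Q=0$, Theorems~\ref{thT} and~\ref{thS} give back the two classes of spectral data described in~\cite{MT}. The choice $X=W_p^1$ solves the characterization problem of~\cite{CM}, and $X=W_p^{n+1}$ gives the extension suggested there. The moment $B_n$ cannot be dropped. In Subsection~\ref{ssEx} we exhibit a smooth potential and a potential with a point mass that have the same eigenvalues and the same $A_n$.

\begin{theorem}\label{thD}
Let $X$ be admissible. A nonnegative discrete measure $\nu$ is the spectral measure of an operator $\cD_\kappa$ with $\kappa\in X$ if and only if it satisfies $(C_1^X)$ and
\begin{itemize}
\item[$(D_2)$] $\sum_{|n|\le N}r_n=(2N+1)r$ for all large $N$;
\item[$(D_3)$] the functions $\rme^{\rmi\lambda_jt}d$, $d\in\Ran\alpha_j$, are complete in $L_2((-1,1),\mathbb C^r)$.
\end{itemize}
\end{theorem}

These results follow from two theorems on accelerants. Let $\cM(X)$ be the set of discrete measures that satisfy $(C_1^X)$ and have $r_n=r$ for large $|n|$. We call a discrete measure a \emph{Parseval measure} for $\kappa$ if
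\begin{equation}\label{pars}
 \sum_j\Xi_\kappa(\lambda_j)\alpha_j\Xi_\kappa(\lambda_j)^*=\cI
\end{equation}
in the weak operator topology.

\begin{theorem}\label{thH}
If $\nu\in\cM(L_1)$, then there is $H_\nu\in L_1((-1,1),M_r)$ such that
\begin{equation}\label{defH}
 \int_{\mathbb R}\rme^{2\rmi\lambda x}\,\rmd\nu(\lambda)=\delta(x)I+H_\nu(x)
\end{equation}
as distributions on $(-1,1)$. For admissible $X$, the restriction of $H_\nu$ to $(0,1)$ belongs to $X$ if and only if $\nu\in\cM(X)$.
\end{theorem}

\begin{theorem}\label{thK}
Let $\nu\in\cM(L_1)$ be a Parseval measure for $\kappa\in L_1$, and let $X$ be admissible. Then $\kappa\in X$ if and only if $H_\nu|_{(0,1)}\in X$.
\end{theorem}

Thus the proof of Theorem~\ref{thT} follows the diagram
\begin{equation}\label{diagram}
 \sigma\in X\ \overset{\text{Th.\,\ref{thR}}}{\Longleftrightarrow}\ \kappa\in X\
 \overset{\text{Th.\,\ref{thK}}}{\Longleftrightarrow}\ H_\nu|_{(0,1)}\in X\
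 \overset{\text{Th.\,\ref{thH}}}{\Longleftrightarrow}\ (C_1^X).
\end{equation}

\subsection{The structure of the paper}

Section~\ref{sec2} reduces $T_{\sigma,h}$ to a Krein system, states the results taken from~\cite{B21,Pu}, and shows that the spectral measures lie in $\cM(L_1)$. Section~\ref{sec3} proves Theorems~\ref{thH} and~\ref{thK}. Section~\ref{sec4} derives the characterizations and gives the example. Appendix~\ref{appA} contains examples of admissible spaces and a lemma on convolutions. Appendix~\ref{appB} shows that a cluster is determined by its two moments.

\section{The direct spectral problem}\label{sec2}

\subsection{Reduction to a Krein system}

\begin{theorem}\label{thR}
Let $T=T_{\sigma,h}>0$ have spectral data $\fb$. There are $\kappa\in L_2$ and a Hermitian matrix $\alpha_0$ such that $\nu^\fb+\alpha_0\delta_0$ is a Parseval measure for $\kappa$ and, for every admissible $X$, $\kappa\in X$ if and only if $\sigma\in X$.
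\end{theorem}

We need a solution of the Riccati equation adapted to the left boundary condition.

\begin{lemma}\label{leR}
If $T>0$, there are $\gamma>0$ and a Hermitian $\tau\in L_2$ such that
\begin{equation}\label{ric}
 \eta(x):=\tau(x)-\sigma(x)=\gamma P^\perp-\int_0^x\tau^2(t)\,\rmd t .
\end{equation}
For admissible $X$, $\tau\in X$ if and only if $\sigma\in X$.
\end{lemma}

\begin{proof}
We claim that for some $\gamma>0$
\begin{equation}\label{pos}
 \mathfrak s[y]+\gamma|P^\perp y(0)|^2>0\quad\text{for all nonzero }y\in W_2^1\text{ with }y(1)=0 .
\end{equation}
Otherwise there are $y_n$ with $y_n(1)=0$, $\|y_n'\|=1$ and $\mathfrak s[y_n]+n|P^\perp y_n(0)|^2\le0$. A subsequence converges to some $y$ weakly in $W_2^1$ and uniformly. Then $y(1)=0$, $P^\perp y(0)=0$, $\|y'\|\le1$ and $1-2\Re(\sigma y|y')\le0$. So $y\ne0$ and the form~\eqref{form} is nonpositive at $y$, which contradicts $T>0$.

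Let $Y$ be the matrix solution of $(Y^{[1]})'+\sigma Y'=0$ with $Y(0)=I$, $Y^{[1]}(0)=\gamma P^\perp$. Suppose that $Y(x_0)c=0$, and let $y=Yc$ on $[0,x_0]$ and $y=0$ on $[x_0,1]$. Integration by parts gives $\mathfrak s[y]+\gamma|P^\perp c|^2=0$, so $c=0$ by~\eqref{pos}. Hence $Y$ is invertible on $[0,1]$ and $\eta:=Y^{[1]}Y^{-1}\in W_1^1$. The Wronskian $Y^*Y^{[1]}-(Y^{[1]})^*Y$ is constant and vanishes at $0$, so $\eta$ is Hermitian. With $\tau:=\sigma+\eta=Y'Y^{-1}$ we get $\eta'=-\sigma\tau-\eta\tau=-\tau^2$, which is~\eqref{ric}.

Suppose that one of $\sigma,\tau$ is in $X$. We must show that $\eta\in X$. This is clear if $W_1^1\subset X$. Otherwise $X\subset L_{2p}$. Since $\eta$ is bounded, $\tau\in L_{2p}$, and so $\eta\in W_p^1$. If $\eta\in W_p^l$ with $1\le l\le k$, then $\tau$ lies in the algebra $W_p^l$, and~\eqref{ric} gives $\eta\in W_p^{l+1}$. Thus $\eta\in W_p^{k+1}\subset X$.
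\end{proof}

\begin{proof}[Proof of Theorem~\ref{thR}]
Take $\tau$ from Lemma~\ref{leR} and put $\kappa=\tau J_0$. Only the Parseval property remains to be proved. Let $\Xi(\lambda)c=(y,z)$ be the solution of
\begin{equation}\label{yz}
 y'-\tau y=\rmi\lambda z,\qquad z'+\tau z=\rmi\lambda y,\qquad y(0)=Pc,\quad z(0)=P^\perp c.
\end{equation}
The unitary map $(y,z)\mapsto2^{-1/2}(y+z,J_0(y-z))$ takes $\Xi(\lambda)$ to $\Xi_\kappa(\lambda)$. It is therefore enough to prove~\eqref{pars} for $\Xi$.

Let $(y_m)$ be an orthonormal basis with $Ty_m=\rho_m^2y_m$, $\rho_m>0$. Put $D=\rmd/\rmd x-\tau$ and $z_m=Dy_m/(\rmi\rho_m)$. Since $Dy_m=y_m^{[1]}-\eta y_m$, equations~\eqref{ric} and~\eqref{bc} give
\[
 (Dy_m)'+\tau Dy_m=-\rho_m^2y_m,\qquad (Dy_m)(0)=y_m^{[1]}(0)\in\Ran P^\perp .
\]
Hence $\Xi(\rho_m)c_{y_m}=(y_m,z_m)$ and $\Xi(-\rho_m)J_0c_{y_m}=(y_m,-z_m)$. On the form domain the norm $\|T^{1/2}\cdot\|$ is equivalent to that of $W_2^1$. So $R=DT^{-1/2}$ is bounded, and $Z:=RR^*=\sum_m(\,\cdot\,|z_m)z_m$. The off-diagonal terms coming from $\pm\rho_m$ cancel, and
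\[
 \int\Xi(\lambda)\,\rmd\nu^\fb(\lambda)\,\Xi(\lambda)^*=\cI\oplus Z .
\]

Let $w\in W_2^1$, $P^\perp w(0)=0$, $w(1)=0$. Integration by parts gives $(Dw|Dy_m)=\rho_m^2(w|y_m)$. The eigenfunction expansion of $w$ converges in $W_2^1$, so $ZDw=\sum_m(w|y_m)Dy_m=Dw$. Therefore every $z\in\Ran(\cI-Z)$ is orthogonal to all such $Dw$. This means that $z'+\tau z=0$ and $Pz(0)=0$, that is, $(0,z)=\Xi(0)z(0)$. The self-adjoint operator $0\oplus(\cI-Z)$ thus has its range in $\Ran\Xi(0)$. As $\Xi(0)$ is injective, this operator equals $\Xi(0)\alpha_0\Xi(0)^*$ with a Hermitian $\alpha_0$.
\end{proof}

\subsection{The moments of Sturm--Liouville operators}

We first compute the data of $T_{0,0}$. For $\tau=0$ and $\lambda>0$ the solution of~\eqref{yz} satisfies $y+z=\rme^{\rmi\lambda x}c$ and $y-z=\rme^{-\rmi\lambda x}J_0c$. The boundary condition at $1$ reads $y-z=J_1(y+z)$, that is, $J_1J_0c=\rme^{2\rmi\lambda}c$. For an eigenfunction, $|c|^2=\|y\|^2+\|z\|^2=2\|y\|^2$. So the positive eigenvalues are the squares of the positive numbers $\pi n+\mu$, where $\mu$ is an eigenvalue of $\Lambda$. The norming constant is the corresponding eigenprojector $\Pi_\mu$ of $\Lambda$.

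List the square roots of all eigenvalues of $T_{0,0}$, with multiplicity, as $\rho_1^0\le\rho_2^0\le\dots$. Given $\fb$, list the $\lambda_j$ as $\rho_1\le\rho_2\le\dots$, repeating each $\rank\alpha_j$ times. Fix $\varepsilon_0>0$ smaller than half the least distance between distinct points $\pi n+\mu$.

\begin{proposition}[Bondarenko {\cite[Theorem~2.6]{B21}}; for $P=Q=0$ see~\cite{MT}]\label{prB}
A sequence $\fb$ is the spectral data of some $T_{\sigma,h}$ with $\sigma\in L_2$ if and only if $(C_3)$ holds and, for every eigenvalue $\mu$ of $\Lambda$,
\begin{equation}\label{asB}
 \sum_m|\rho_m-\rho_m^0|^2<\infty,\qquad
 \sum_{n=1}^\infty\Bigl\|\Pi_\mu-\sum_{|\lambda_j-\pi n-\mu|<\varepsilon_0}\alpha_j\Bigr\|^2<\infty .
\end{equation}
\end{proposition}

In~\cite{B21} the interval is $(0,\pi)$ and the weights are the residues of the Weyl matrix. After rescaling to $(0,1)$, Green's formula shows that these residues are $\sum_y v_yv_y^*$ with $v_y=y(0)+y^{[1]}(0)=(P+\rmi\lambda_jP^\perp)c_y$. This substitution gives the statement above.

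\begin{lemma}\label{leB}
Relations~\eqref{asB} hold if and only if $(C_1^{L_2})$ and $(C_2)$ do. In that case $\nu^\fb\in\cM(L_2)$.
\end{lemma}

\begin{proof}
Assume~\eqref{asB}. The points $\pi N+\theta$ stay away from the $\rho_m^0$, so $(C_2)$ holds. For large $n>0$ the atoms of $\nu^\fb$ in $\Delta_n$ form groups around the points $\pi n+\mu$. Each group has total rank $\rank\Pi_\mu$. The distances of its atoms from $\pi n+\mu$, and the difference between its mass and $\Pi_\mu$, are square summable in $n$. Since $J_0(J_1J_0)J_0=(J_1J_0)^{-1}$, the matrix $J_0\Pi_\mu J_0$ is the eigenprojector of $J_1J_0$ for $\rme^{-2\rmi\mu}$. So the same description holds as $n\to-\infty$. Summing over $\mu$ gives $\nu^\fb\in\cM(L_2)$.

Conversely, $(C_1^{L_2})$ and $(C_2)$ give $r_n=r$ and $A_n>0$ for large $n>0$. The matrices $\Lambda_n$ of Lemma~\ref{leC} satisfy $\sum\|\Lambda_n-\Lambda\|^2<\infty$. Their ordered eigenvalues, and their spectral projectors for the $\varepsilon_0$-neighbourhood of each $\mu$, differ from those of $\Lambda$ by $O(\|\Lambda_n-\Lambda\|)$. By $(C_2)$, the numbers $\rho_m$ and $\rho_m^0$ lie in the same $\Delta_n$ for large $m$. Lemma~\ref{leC} now gives~\eqref{asB}.
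\end{proof}

\subsection{The moments of Dirac operators}

The next proposition collects Theorems 1.1, 1.2, 2.1 and Lemma 2.1 of~\cite{Pu} for $p=1$. The potential there is $\rmi\kappa$.

\begin{proposition}[Puyda]\label{prP}
\begin{itemize}
\item[(i)] A nonnegative discrete measure $\nu$ is the spectral measure of some $\cD_\kappa$ with $\kappa\in L_1$ if and only if $(D_2)$ and $(D_3)$ hold, \eqref{defH} holds with $H_\nu\in L_1((-1,1),M_r)$, and
\begin{equation}\label{asP}
 \|A_n-I\|+\sum_{\lambda_j\in\Delta_n}|\lambda_j-\pi n|\to0,\qquad|n|\to\infty.
\end{equation}
The function $\kappa$ is unique.
\item[(ii)] The spectral measure satisfies~\eqref{pars}. Its atoms $\lambda_j$ are the poles of a meromorphic Herglotz function $m=-s^{-1}c$, and the residues are $-\alpha_j$. Here $s(\lambda)-I\sin\lambda$ and $c(\lambda)-I\cos\lambda$ both have the form $\int_{-1}^1\rme^{\rmi\lambda t}g(t)\,\rmd t$ with summable $g$.
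\end{itemize}
\end{proposition}

\begin{lemma}\label{leP}
For $\kappa\in L_1$ the spectral measure of $\cD_\kappa$ belongs to $\cM(L_1)$.
\end{lemma}

\begin{proof}
For large $n$ we have $r_n+r_{-n}=2r$ by $(D_2)$, and $r_{\pm n}\ge\rank A_{\pm n}=r$. So $r_{\pm n}=r$.

Let $|z|=1$. The substitution $t=1-2x$ in Proposition~\ref{prP}(ii) gives
\[
 s(\pi n+z)=(-1)^n\sin z\,\bigl(I+\widehat{s_z}(n)\bigr),\qquad
 c(\pi n+z)=(-1)^n\sin z\,\bigl(I\cot z+\widehat{c_z}(n)\bigr),
\]
with $s_z,c_z\in L_1$ continuous in $z$. Fej\'er means converge uniformly on compact subsets of $L_1$. Subtracting from $s_z$ its Fej\'er mean of a fixed high order, we achieve $\|s_z\|_{L_1}\le1/2$ for all $z$ and keep the first formula for large $|n|$. The Neumann series in the convolution algebra of the circle then gives
\[
 -m(\pi n+z)=I\cot z+\widehat{e_z}(n)
\]
for large $|n|$, with $e_z\in L_1$ continuous in $z$. Integrate this against $\rmd z/(2\pi\rmi)$ and $z\,\rmd z/(2\pi\rmi)$ over $|z|=1$. By~\eqref{asP} and the residue theorem, $A_n-I$ and $B_n$ are, for large $|n|$, the Fourier coefficients of the summable functions $\frac1{2\pi\rmi}\oint e_z\,\rmd z$ and $\frac1{2\pi\rmi}\oint ze_z\,\rmd z$.
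\end{proof}

\section{The Krein accelerant}\label{sec3}

Fix an admissible $X$, with $p$ and $k$ as in Definition~\ref{adm}. We raise smoothness step by step along the decreasing chain
\begin{equation}\label{chain}
 X_{-1}=L_1,\qquad X_l=W_p^l\quad(0\le l\le k),\qquad X_{k+1}=X .
\end{equation}
If $0\le l\le k+1$, an operator bounded in each of $W_p^0,\dots,W_p^l$ maps $X_l$ into itself. For vector functions this follows entry by entry. In particular, each $X_l$ is invariant under multiplication by smooth functions and under the reflection $x\mapsto1-x$.

\subsection{Proof of Theorem~\ref{thH}}

Functions on $(0,1)$ are extended with period $1$, and $*$ is convolution on the circle. If $f_z=\sum z^mf^{(m)}$ is an entire $L_1$-valued function, then for almost every $t$ the series $\sum z^mf^{(m)}(t)$ converges for all $z$. We take its sum as $f_z(t)$, so that $f_x(x)$ is defined almost everywhere.

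\smallskip
\emph{Step 1: a change of parameters.} Let $\varepsilon>0$ be small, depending only on $\Lambda$. Subtracting trigonometric polynomials, choose $a,b\in L_1$ of norm less than $\varepsilon$ such that $\widehat a(n)=A_n-I$ and $\widehat b(n)=B_n-\Lambda$ for large $|n|$. Define $\beta\in L_1$ by
\[
 \beta+a*\beta=b-a\Lambda .
\]
Then $\|\beta\|_{L_1}=O(\varepsilon)$, and $A_n^{-1}B_n=\Lambda+\widehat\beta(n)$ for large $|n|$. Lemma~\ref{leV} with $w_z\equiv a$ and $l=k+1$ shows that
\begin{equation}\label{ab}
 \nu\in\cM(X)\iff a,b\in X\iff a,\beta\in X .
\end{equation}

\emph{Step 2: a formula for $H_\nu$.} Work in the convolution algebra $M_r\mathbf 1\oplus L_1$, where $\mathbf 1$ is the unit, and define $g_z\in L_1$ by
\[
 \mathbf 1+g_z=(\mathbf 1+a)*\exp_*\bigl(2\rmi z(\Lambda\mathbf 1+\beta)\bigr)\,\rme^{-2\rmi z\Lambda},\qquad z\in\mathbb C .
\]
The function $g_z=\sum z^mg^{(m)}$ is entire, and $\|g_z\|_{L_1}=O(\varepsilon)$ for $|z|\le3$. If $a,\beta\in X_l$ with $l\le k$, then $g_z$ is entire with values in $X_l$, because $X_l$ is a convolution algebra by~\eqref{conv}. For large $|n|$, Lemma~\ref{leC} gives
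\[
 \int_{\Delta_n}\rme^{2\rmi\lambda x}\,\rmd\nu(\lambda)
 =\rme^{2\pi\rmi nx}A_n\exp(2\rmi xA_n^{-1}B_n)
 =\rme^{2\pi\rmi nx}\bigl(I+\widehat{g_x}(n)\bigr)\rme^{2\rmi x\Lambda}.
\]
We sum over $n$ against a test function $\phi\in C_0^\infty(-1,1)$. The term $I$ contributes $\delta(x)I$. In the other term the sums over $n$ and $m$ can be interchanged, since
\[
 \int_{-1}^1\phi(x)x^m\rme^{2\rmi x\Lambda}\rme^{2\pi\rmi nx}\,\rmd x=O\Bigl(\frac{1+m^2}{1+n^2}\Bigr).
\]
This proves~\eqref{defH} with
\begin{equation}\label{HG}
 H_\nu(x)=G(x)\rme^{2\rmi x\Lambda}+E(x),\qquad G(x):=g_x(x),\quad x\in(-1,1),
\end{equation}
where the entire function $E$ comes from the finitely many remaining $n$.

\smallskip
\emph{Step 3: two linear equations.} Regard $M_r$ as $\mathbb C^{r^2}$ and put $\Ad_zK=\rme^{2\rmi z\Lambda}K\rme^{-2\rmi z\Lambda}$. Differentiating the definition of $g_z$ gives
\[
 \partial_zg_z=2\rmi(\Ad_z\beta+g_z*\Ad_z\beta),\qquad g_0=a.
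\]
Hence $g_z=a+N_z\beta+w_z*\beta$, where $N_z$ and $w_z(t)$ are the linear maps of $M_r$ given by
\[
 N_zK=2\rmi\int_0^z\Ad_sK\,\rmd s,\qquad w_z(t)K=2\rmi\int_0^zg_s(t)\Ad_sK\,\rmd s .
\]
The eigenvalues of $C_z:=N_z-N_{z-1}$ are $2\rmi\rme^{\rmi(2z-1)\omega}\,\omega^{-1}\sin\omega$, where $\omega$ runs over the differences of eigenvalues of $\Lambda$ and $\omega^{-1}\sin\omega=1$ at $\omega=0$. Since $|\omega|<\pi$, none of them vanishes, and $C_z^{-1}$ is entire. Put $\widetilde w_z=C_z^{-1}(w_z-w_{z-1})$. By periodicity $G(x-1)=g_{x-1}(x)$. So for almost every $x\in(0,1)$
\begin{align}
 G(x)&=a(x)+N_x\beta(x)+(w_x*\beta)(x),\label{G1}\\
 C_x^{-1}\bigl(G(x)-G(x-1)\bigr)&=\beta(x)+(\widetilde w_x*\beta)(x).\label{G2}
\end{align}
We fix $\varepsilon$ so small that $\max_{|z|=2}\|\widetilde w_z\|_{L_1}<1/2$.

\smallskip
\emph{Step 4: smoothness.} Let $a,\beta\in X$. Then $w_z$ is entire with values in $X_k$, so~\eqref{G1} and Lemma~\ref{leV} give $G|_{(0,1)}\in X$. By~\eqref{HG}, $H_\nu|_{(0,1)}\in X$.

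Conversely, let $H_\nu|_{(0,1)}\in X$. Since $\nu$ is Hermitian, $H_\nu(x-1)=H_\nu(1-x)^*$. So the left-hand sides of~\eqref{G1} and~\eqref{G2} belong to $X$. Suppose that $a,\beta\in X_{l-1}$ for some $0\le l\le k+1$; this is true for $l=0$. Then $w_z$ and $\widetilde w_z$ are entire with values in $X_{l-1}$. Lemma~\ref{leV} applied to~\eqref{G2} gives $\beta\in X_l$, and then~\eqref{G1} gives $a\in X_l$. By induction $a,\beta\in X$, and~\eqref{ab} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thK}}

We shall show that $\kappa=-UH_\nu$, where $U$ is the transformation operator of~\eqref{krein}. The point is that $U$ and its inverse preserve one more derivative than $\kappa$ has.

\begin{lemma}\label{leU}
Let $\kappa\in L_1$. There is an operator $U$, bounded and boundedly invertible in every $L_{p'}$, $1\le p'\le\infty$, with the following properties.
\begin{itemize}
\item[(i)] $U(\rme^{2\rmi\lambda x}c)=u(\cdot,\lambda)c$. If $f$ vanishes on $(0,\varepsilon)$, then so do $Uf$ and $U^{-1}f$.
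\item[(ii)] If $f\in W_1^1$, then $Uf\in W_1^1$, $(Uf)(0)=f(0)$, and
\begin{equation}\label{comm}
 (Uf)'=Uf'+\kappa\Bigl(f(0)+\int_0^x\kappa^*Uf\,\rmd t\Bigr).
\end{equation}
\item[(iii)] If $\kappa\in X_{l-1}$, $0\le l\le k+1$, then $U$ and $U^{-1}$ map $X_l$ into itself.
\end{itemize}
\end{lemma}

\begin{proof}
Successive approximations in~\eqref{krein} show that the first claim of (i) holds for
\[
 (Uf)(x)=f(x)+\sum_{n=1}^\infty\ \int\limits_{0<s_n<\dots<s_1<x}\kappa(s_1)\kappa^*(s_2)\kappa(s_3)\cdots f(x-\xi_n(s))\,\rmd s .
\]
Here the $n$th term has $n$ alternating factors $\kappa,\kappa^*$, and $\xi_n(s)=s_1-s_2+\dots\pm s_n\in(0,s_1]$. With respect to the norm $\|\rme^{-\gamma x}f\|_{L_{p'}}$, $\gamma\ge0$, Minkowski's inequality gives
\[
 \|U-\cI\|\le\sum_{n=1}^\infty\ \int\limits_{0<s_n<\dots<s_1<1}\|\kappa(s_1)\|\cdots\|\kappa(s_n)\|\,\rme^{-\gamma\xi_n(s)}\,\rmd s .
\]
The right-hand side is at most $\exp\|\kappa\|_{L_1}$ and tends to $0$ as $\gamma\to\infty$, by dominated convergence. So $U^{-1}$ is given by a Neumann series, and the rest of (i) follows.

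For $f=\rme^{2\rmi\lambda x}c$, statement (ii) is the system~\eqref{krein}. These functions, with $\lambda\in\mathbb R$, span a dense subspace of $W_1^1$. Passing to the limit in the integrated form of~\eqref{comm} proves (ii).

For (iii) we show by induction that $U$ is an automorphism of $W_p^m$ for $0\le m\le l$. The case $m=0$ is done. Let $1\le m\le l$, so that $\kappa\in W_p^{m-1}$. The right-hand side of~\eqref{comm} is bounded from $W_p^m$ to $W_p^{m-1}$. For $m=1$ this uses the boundedness of $U$ in $L_\infty$, and for $m\ge2$ the fact that $W_p^{m-1}$ is an algebra. Hence $U$ is bounded in $W_p^m$. Given $g\in W_p^m$, define $f\in W_p^m$ by
\[
 f(0)=g(0),\qquad f'=U^{-1}\Bigl[g'-\kappa\Bigl(g(0)+\int_0^x\kappa^*g\,\rmd t\Bigr)\Bigr].
\]
By (ii), $e=Uf-g$ satisfies $e'=\kappa\int_0^x\kappa^*e\,\rmd t$ and $e(0)=0$. Gronwall's inequality gives $e=0$. Thus $U$ is a bijection of $W_p^m$.
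\end{proof}

\begin{lemma}\label{leKH}
Under the assumptions of Theorem~\ref{thK}, $\kappa=-UH$, where $H=H_\nu|_{(0,1)}$ and $U$ acts on columns.
\end{lemma}

\begin{proof}
For real $\lambda\ne\mu$ write $u_\lambda=u(\cdot,\lambda)$, $v_\lambda=v(\cdot,\lambda)$ and $F=u_\mu^*u_\lambda-v_\mu^*v_\lambda$. Then $F(0)=0$, and~\eqref{krein} gives the Christoffel--Darboux identities
\[
 F'=2\rmi(\lambda-\mu)u_\mu^*u_\lambda,\qquad
 \bigl(\rme^{-\rmi(\lambda-\mu)x}F\bigr)'=\rmi(\lambda-\mu)\rme^{-\rmi(\lambda-\mu)x}(u_\mu^*u_\lambda+v_\mu^*v_\lambda).
\]
Integrating both, we get
\[
 \Xi_\kappa(\mu)^*\Xi_\kappa(\lambda)=\rme^{-\rmi(\lambda-\mu)}\int_0^1u_\mu^*u_\lambda\,\rmd x .
\]
By continuity this also holds for $\lambda=\mu$. The functions $u_\lambda c$ are complete in $L_2$ by Lemma~\ref{leU}. So $\rme^{-\rmi\lambda}u_\lambda c\mapsto\Xi_\kappa(\lambda)c$ extends to an isometry $V:L_2\to L_2\oplus L_2$. Multiply~\eqref{pars} by $V^*$ on the left and $V$ on the right. With $E(\lambda)c=\rme^{2\rmi\lambda x}c$ this gives
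\[
 \sum_jE(\lambda_j)\alpha_jE(\lambda_j)^*=U^{-1}(U^{-1})^* .
\]
By~\eqref{defH}, the form of the left-hand side on $C_0^\infty(0,1)$ is that of $\cI+\mathscr H$, where $(\mathscr Hf)(x)=\int_0^1H_\nu(x-t)f(t)\,\rmd t$. Hence
\begin{equation}\label{fact}
 U(\cI+\mathscr H)=(U^{-1})^* .
\end{equation}

Fix $c\in\mathbb C^r$. Let $f_\varepsilon(x)=\max(1-x/\varepsilon,0)\,c$ and $g_\varepsilon=-f_\varepsilon'$. By Lemma~\ref{leU}(i), $(U^{-1})^*g_\varepsilon$ is supported in $[0,\varepsilon]$. So~\eqref{fact} gives
\[
 Ug_\varepsilon+U\mathscr Hg_\varepsilon=0\quad\text{on }(\varepsilon,1).
\]
As $\varepsilon\to0$ we have $\mathscr Hg_\varepsilon\to Hc$ in $L_1$, and so $U\mathscr Hg_\varepsilon\to UHc$ in $L_1$. By~\eqref{comm},
\[
 Ug_\varepsilon=-(Uf_\varepsilon)'+\kappa\Bigl(c+\int_0^x\kappa^*Uf_\varepsilon\,\rmd t\Bigr).
\]
The functions $Uf_\varepsilon$ are uniformly bounded and tend to $0$ in $L_1$. Hence $\kappa^*Uf_\varepsilon\to0$ in $L_1$, and $Ug_\varepsilon\to\kappa c$ as distributions on $(0,1)$. Therefore $\kappa c+UHc=0$.
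\end{proof}

\begin{proof}[Proof of Theorem~\ref{thK}]
If $\kappa\in X\subset X_k$, then $H=-U^{-1}\kappa\in X$ by Lemma~\ref{leU}(iii) with $l=k+1$. Conversely, let $H\in X$. If $\kappa\in X_{l-1}$ with $0\le l\le k+1$, the same lemma gives $\kappa=-UH\in X_l$. Starting from $\kappa\in X_{-1}$, we reach $\kappa\in X$.
\end{proof}

\section{The inverse spectral problem}\label{sec4}

\subsection{Proof of Theorem~\ref{thT} and Proposition~\ref{prE}}

\begin{proof}[Proof of Theorem~\ref{thT}]
By Proposition~\ref{prB} and Lemma~\ref{leB}, $\fb$ is the spectral data of some $T_{\sigma,h}$ with $\sigma\in L_2$ exactly when $(C_1^{L_2})$, $(C_2)$ and $(C_3)$ hold. It remains to show that, for any such operator, $\sigma\in X$ if and only if $(C_1^X)$ holds.

Take $\kappa$ and $\nu=\nu^\fb+\alpha_0\delta_0$ from Theorem~\ref{thR}. By Lemma~\ref{leB}, $\nu\in\cM(L_2)\subset\cM(L_1)$. The moments of $\nu$ and $\nu^\fb$ differ only for $n=0$. So Theorems~\ref{thR}, \ref{thK} and~\ref{thH} give the three equivalences in~\eqref{diagram}.
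\end{proof}

\begin{proof}[Proof of Proposition~\ref{prE}]
(i) Either condition implies $A_n\to I$ and $B_n\to0$ as $n\to+\infty$. By $(C_2)$ and Lemma~\ref{leC}, the endpoints of $\Delta_n$ then carry no mass for large $n$. As $\nu^\fb$ is even, $A_{-n}=A_n$ and $B_{-n}=-B_n$ for large $n$. So $(C_1^X)$ says that the cosine part and the sine part of the series both represent functions in $X$. Since $X$ is invariant under $x\mapsto1-x$, this is the stated condition.

(ii) For $f\in W_p^1$ and $n\ne0$ we have $2\pi\rmi n\widehat f(n)=f(0)-f(1)+\widehat{f'}(n)$. Applying this $k$ times gives the expansions. Conversely, the numbers $n^{-m}$, $n\neq0$, are Fourier coefficients of a multiple of a Bernoulli polynomial. The numbers $n^{-k}\widehat f(n)$ are those of a multiple of a $k$th periodic primitive of $f-\widehat f(0)$, which lies in $W_p^k$.
\end{proof}

\subsection{Proof of Theorems~\ref{thD} and~\ref{thS}}

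\begin{proof}[Proof of Theorem~\ref{thD}]
Let $\nu$ be the spectral measure of $\cD_\kappa$ with $\kappa\in L_1$. By Proposition~\ref{prP} and Lemma~\ref{leP}, it satisfies $(D_2)$ and $(D_3)$, belongs to $\cM(L_1)$, and is a Parseval measure for $\kappa$. By Theorems~\ref{thH} and~\ref{thK}, $\kappa\in X$ if and only if $(C_1^X)$ holds.

It remains to show that a measure satisfying $(C_1^X)$, $(D_2)$ and $(D_3)$ is the spectral measure for some $\kappa\in L_1$. We have $A_n\to I$ and $B_n\to0$. As in the proof of Lemma~\ref{leP}, $r_n=r$ for large $|n|$, so $\nu\in\cM(L_1)$. Lemma~\ref{leC} gives~\eqref{asP} and Theorem~\ref{thH} gives~\eqref{defH}. Thus Proposition~\ref{prP}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thS}]
Interchanging $y_1$ and $y_2$ turns $\cD_\kappa$ into $-\cD_{\kappa^*}$. So the spectral measure of $\cD_{\kappa^*}$ is the reflection of that of $\cD_\kappa$. By the uniqueness in Proposition~\ref{prP}, the measure is even if and only if $\kappa=\kappa^*$.

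Let $\kappa=-\tau$ be Hermitian. In the variables $y_1=(z+y)/\sqrt2$, $y_2=(z-y)/\sqrt2$, the operator $\cD_{-\tau}$ becomes
\[
 (y,z)\mapsto-\rmi(z'+\tau z,\ y'-\tau y),\qquad y(0)=y(1)=0.
\]
Its square acts on the second component as $S_\tau$. Its kernel is $\{(0,z)\mid z'+\tau z=0\}$ and has dimension $r$. An orthonormal basis $\{f\}$ of $\ker(S_\tau-\lambda^2\cI)$, $\lambda>0$, gives the orthonormal bases $\{2^{-1/2}(\pm(f'+\tau f)/(\rmi\lambda),f)\}$ of the eigenspaces for $\pm\lambda$. Hence the data of $S_\tau$ have $\lambda_0=0$ and $\alpha_0>0$, and the spectral measure of $\cD_{-\tau}$ is
\[
 \nu=2\alpha_0\delta_0+\nu^\fb .
\]
By Theorem~\ref{thD}, it suffices to check that for such a measure, under $(C_1^X)$, conditions $(D_2)$ and $(D_3)$ are equivalent to $(C_2)$ and $(C_3)$.

Either of $(C_2)$, $(D_2)$ gives $r_n=r$ for large $n>0$. By Lemma~\ref{leC}, the endpoints of $\Delta_n$ then carry no mass for large $n$. Since $\nu$ is even and $\rank\alpha_0=r$, the two conditions coincide.

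Splitting $L_2(-1,1)$ into even and odd functions, we see that $(D_3)$ is $(C_3)$ together with completeness of $\{d\cos\lambda_jx\mid j\ge0,\ d\in\Ran\alpha_j\}$. The latter follows from $(C_3)$. Indeed, let $f$ be orthogonal to the cosine system. Then $\int_0^1f=0$ because $\alpha_0>0$, and integration by parts shows that $\int_0^xf$ is orthogonal to the sine system. So $f=0$.
\end{proof}

\subsection{An example}\label{ssEx}

Let $r=2$ and $P=Q=0$, and let $E_\pm$ be the two coordinate projectors. Take the numbers $\lambda_n^\pm=\pi n\pm1/(10n)$, $n\in\mathbb N$. In the first set of data, $\lambda_n^\pm$ has norming constant $E_\pm$. In the second, the two norming constants are interchanged for odd $n$. Both sets satisfy $(C_2)$, and both satisfy $(C_3)$ by Kadec's $1/4$-theorem applied to each coordinate. For $n\ne0$ both have $A_n=I$, while
\[
 B_n=\frac{E_+-E_-}{10n}\qquad\text{and}\qquad B_n=(-1)^n\,\frac{E_+-E_-}{10n}
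\]
respectively. The first sequence comes from a linear function, and the second from a sawtooth with a jump at $1/2$. By Theorem~\ref{thT}, the first potential is in $C^\infty[0,1]$. For the second, $\sigma\in BV\setminus C[0,1]$, so $q$ is a measure with an atom. Thus conditions on the eigenvalues and the sums $A_n$, which suffice in~\cite{MT}, cannot characterize any class of potentials between $C^\infty[0,1]$ and $L_1$.

\appendix

\section{The spaces}\label{appA}

\subsection{Admissible spaces}

The spaces $W_p^k$ satisfy (i) and (ii) of Definition~\ref{adm} trivially. For $k<s<k+1$ the Besov space $B^s_{p,p'}$, $1\le p'\le\infty$, is the real interpolation space $(W_p^k,W_p^{k+1})_{s-k,p'}$, see~\cite{BL}, so it satisfies (i) and (ii) too. For $p'=p$ it is $W_p^s$, which for $p=\infty$ is the H\"older space. The space $C^k[0,1]$ is the closure of $W_\infty^{k+1}$ in $W_\infty^k$. The space $BV$ consists of the $L_1$-limits of sequences bounded in $W_1^1$. Both descriptions give (ii) at once.

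Condition (iii) is automatic if $k\ge1$, $p=1$ or $p=\infty$. In the remaining examples it follows from the embedding theorems: $W_1^1\subset X$ if $s<1/p$, and $X\subset L_{2p}$ if $s\ge1/p$.

\subsection{Convolution operators}

We use the chain~\eqref{chain}. For $w\in L_1$ and $f\in W_1^1$, the periodic extension of $f$ has jumps $f(0)-f(1)$ at the integers. Therefore
\begin{equation}\label{dconv}
 (w*f)'=w*f'+w\cdot\bigl(f(0)-f(1)\bigr)\quad\text{on }(0,1).
\end{equation}
Young's inequality and induction on $m$ give
\begin{equation}\label{conv}
 \|w*f\|_{W_p^m}\le C\|w\|_{X_{m-1}}\|f\|_{W_p^m},\qquad0\le m\le k+1 .
\end{equation}
Moreover, $f\mapsto w*f$ is compact in $W_p^m$ if $w\in X_{m-1}$. For $m=0$, approximate $w$ in $L_1$ by trigonometric polynomials. For $m\ge1$, use induction and~\eqref{dconv}, whose last term has finite rank.

\begin{lemma}\label{leV}
Let $0\le l\le k+1$, and let $w_z$ be an entire function whose values are square matrix functions in $X_{l-1}$. Then the operator $(\mathscr Vf)(x)=(w_x*f)(x)$ maps $X_l$ into itself. If $\max_{|z|=2}\|w_z\|_{L_1}<1/2$, then $\cI+\mathscr V$ is invertible in $L_1$ and its inverse maps $X_l$ into itself.
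\end{lemma}

\begin{proof}
Write $w_z=\sum z^nw^{(n)}$, so that $\mathscr Vf=\sum x^n(w^{(n)}*f)$. Let $0\le m\le l$. The norm of multiplication by $x^n$ in $W_p^m$ grows at most polynomially in $n$. By~\eqref{conv} the series converges in the operator norm of $W_p^m$, and so $\mathscr V$ is compact there. This proves the first claim.

Under the second assumption, Cauchy's estimates give $\|\mathscr V\|_{L_1\to L_1}\le\sum\|w^{(n)}\|_{L_1}<1$. So $\cI+\mathscr V$ is invertible in $L_1$, and in particular injective in $W_p^m$. By the Fredholm alternative it is an automorphism of $W_p^m$ for every $0\le m\le l$, and the second claim follows.
\end{proof}

\section{A lemma about orthogonal projectors}\label{appB}

\begin{lemma}\label{leC}
Let $\nu$ be a discrete measure, and let $n\ne0$ be such that $r_n=r$ and $A_n>0$. Put $\Lambda_n=A_n^{-1/2}B_nA_n^{-1/2}$. Then the eigenvalues of $\Lambda_n$ are the numbers $\lambda_j-\pi n$ with $\lambda_j\in\Delta_n$, and its eigenprojectors are $A_n^{-1/2}\alpha_jA_n^{-1/2}$. In particular,
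\[
 \sum_{\lambda_j\in\Delta_n}\rme^{2\rmi(\lambda_j-\pi n)x}\alpha_j
 =A_n^{1/2}\rme^{2\rmi x\Lambda_n}A_n^{1/2}=A_n\exp(2\rmi xA_n^{-1}B_n).
\]
\end{lemma}

\begin{proof}
The matrices $E_j=A_n^{-1/2}\alpha_jA_n^{-1/2}$ are nonnegative, their sum is $I$, and their ranks add up to $r$. Write each $E_j$ as a sum of $\rank E_j$ matrices $ee^*$ with $e\in\mathbb C^r$. The $r$ vectors so obtained are the columns of a square matrix $K$ with $KK^*=I$. Hence they are orthonormal, and the $E_j$ are mutually orthogonal projectors. Finally, $\Lambda_n=\sum_j(\lambda_j-\pi n)E_j$ by~\eqref{moments}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHM} S.~Albeverio, R.~Hryniv and Ya.~Mykytyuk, Inverse spectral problems for Dirac operators with summable potentials, \emph{Russ. J. Math. Phys.} \textbf{12} (2005); arXiv:math/0701158.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces: An Introduction}, Springer, 1976.

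\bibitem{B19} N.~P.~Bondarenko, An inverse problem for the non-self-adjoint matrix Sturm--Liouville operator, \emph{Tamkang J. Math.} \textbf{50} (2019); arXiv:1407.3581.

\bibitem{B20} N.~P.~Bondarenko, Spectral data characterization for the Sturm--Liouville operator on the star-shaped graph, \emph{Anal. Math. Phys.} \textbf{10} (2020); arXiv:2009.02522.

\bibitem{B21} N.~P.~Bondarenko, Inverse problem solution and spectral data characterization for the matrix Sturm--Liouville operator with singular potential, \emph{Anal. Math. Phys.} \textbf{11} (2021); arXiv:2007.07299 (numbering as in the arXiv version).

\bibitem{B25} N.~P.~Bondarenko, Uniform stability for the matrix inverse Sturm--Liouville problems, arXiv:2506.15300.

\bibitem{CK} D.~Chelkak and E.~Korotyaev, Weyl--Titchmarsh functions of vector-valued Sturm--Liouville operators on the unit interval, \emph{J. Funct. Anal.} \textbf{257} (2009); arXiv:0808.2547.

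\bibitem{CM} D.~Chelkak and S.~Matveenko, Inverse vector-valued Sturm--Liouville problem. I. Uniqueness theorem, arXiv:1312.3621.

\bibitem{De} S.~A.~Denisov, Continuous analogs of polynomials orthogonal on the unit circle and Krein systems, \emph{Int. Math. Res. Surv.} (2006), 54517.

\bibitem{HM} R.~O.~Hryniv and Ya.~V.~Mykytyuk, Inverse spectral problems for Sturm--Liouville operators with singular potentials. IV. Potentials in the Sobolev space scale, \emph{Proc. Edinb. Math. Soc.} \textbf{49} (2006); arXiv:math/0406238.

\bibitem{Kr} M.~G.~Krein, Continuous analogues of propositions on polynomials orthogonal on the unit circle, \emph{Dokl. Akad. Nauk SSSR} \textbf{105} (1955), 637--640.

\bibitem{Mar} V.~A.~Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser, 1986.

\bibitem{MO} V.~A.~Marchenko and I.~V.~Ostrovskii, A characterization of the spectrum of Hill's operator, \emph{Mat. Sb.} \textbf{97} (1975), 540--606.

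\bibitem{Mat} S.~G.~Matveenko, The Sturm--Liouville operator on an interval with a matrix-valued potential, talk abstract (in Russian), mathnet.ru, presentation 9016.

\bibitem{MP} Ya.~V.~Mykytyuk and D.~V.~Puyda, Inverse spectral problems for Dirac operators on a finite interval, \emph{J. Math. Anal. Appl.} \textbf{386} (2012); arXiv:1101.2302.

\bibitem{MT} Ya.~V.~Mykytyuk and N.~S.~Trush, Inverse spectral problems for Sturm--Liouville operators with matrix-valued potentials, \emph{Inverse Problems} \textbf{26} (2010), 015009; arXiv:0907.5217.

\bibitem{PT} J.~P\"oschel and E.~Trubowitz, \emph{Inverse Spectral Theory}, Academic Press, 1987.

\bibitem{Pu} D.~V.~Puyda, Inverse spectral problems for Dirac operators with summable matrix-valued potentials, \emph{Integral Equations Operator Theory} \textbf{74} (2012); arXiv:1205.2250 (numbering as in the arXiv version).

\bibitem{SS} A.~M.~Savchuk and A.~A.~Shkalikov, Inverse problems for Sturm--Liouville operators with potentials in Sobolev spaces: uniform stability, \emph{Funct. Anal. Appl.} \textbf{44} (2010), 270--285.

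\end{thebibliography}

\end{document}
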